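\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\Hom}{Hom}

\title[Mazur's Conjecture for Generic Quartics]{Mazur's Conjecture for Quadratic Twists by Generic Quartic Polynomials}
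\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve over $\BQ$ with a rational point of order $2$, for instance any curve with $j$-invariant $1728$. For an explicit set of quartic polynomials $f$ of density one, we show that the rational numbers $t$ for which the quadratic twist of $E$ by $f(t)$ has positive rank are dense in $\BR$. Gvirtz had proved this case of Mazur's conjecture for $j$-invariant $1728$ and non-negative trinomials $t^4+ct+d$. Our result includes pencils all of whose fibres have root number $+1$.

For the proof, we use quadratic Fourier analysis to construct twists of $E$ of positive rank by integers whose prime factors lie in a prescribed Chebotarev set. A descent, combined with the recent $2$-converse theorem of OpenAI, shows that suitable integers of this kind are values of $f$ up to squares.

Finally, we treat curves without rational $2$-torsion under a condition on the root number.
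\end{abstract}

\maketitle

\section{Introduction}

There are two usual sources of positive rank fibres in an elliptic pencil of generic rank zero. One is a multisection with many rational points, which tends to come from a coincidence in the equations. The other is a supply of fibres with root number $-1$. This article deals with pencils for which neither need be at hand.

Let $E:y^2=g(x)$ be an elliptic curve over $\BQ$, write $E^d$ for its quadratic twist by $d$, and let $f\in\BQ[t]$ be separable. The curves $E^{f(t)}$ are the fibres of the surface
\begin{equation}\label{eq:surface}
 f(t)y^2=g(x),
\end{equation}
which is a model of a Kummer surface when $f$ has degree $3$ or $4$. Put
\[\cR(E,f)=\{t\in\BQ: f(t)\neq0,\ \rank E^{f(t)}(\BQ)>0\}.\]
Mazur's conjecture for elliptic pencils \cite[Conj.~4]{mazur} predicts that this set is either finite or dense in $\BR$.

Density was proved by Rohrlich \cite[Thm.~3]{rohrlich} for quadratic $f$, provided the set is non-empty. Kuwata and Wang \cite{kuwata} proved it for cubic $f$, unless the two $j$-invariants involved are both $0$ or both $1728$. A quartic with a rational root reduces to a cubic. For other quartics, there are the results of Huang \cite{huang} on some of the surfaces $d(1+a^2t^4)y^2=x^3-x$, and the following theorem.

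\begin{theorem}[Gvirtz {\cite[\S4.1]{gvirtz}}]\label{thm:gvirtz}
Suppose that $j(E)=1728$ and that $f=t^4+ct+d$, with $cd\ne0$, is non-negative on $\BR$. Then $\cR(E,f)$ is dense in $\BR$.
\end{theorem}

Its proof uses a rational curve which is tied to the shape of $f$. Even after all changes of variable, these quartics form a thin set, since their Hessians have a rational zero. We call a quartic $f\in\BZ[t]$ \emph{generic} if its Galois group is $S_4$ and some odd prime divides its discriminant exactly once.

\begin{theorem}\label{thm:main}
Let $f$ be a generic quartic. Then $\cR(E,f)$ is dense in $\BR$ for every elliptic curve $E$ over $\BQ$ with a rational point of order $2$, and in particular whenever $j(E)=1728$. Ordered by height, the generic quartics have density $1$ among all integral quartics.
\end{theorem}

Nothing is assumed about the real roots of $f$ or about the root numbers $w(E^{f(t)})$. In Remark~\ref{rem:example} we give an example where the latter are all $+1$, so that the parity conjecture predicts no fibre of positive rank.

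Theorem~\ref{thm:main} follows from a more precise statement. Let $J$ be the Jacobian of $s^2=f(t)$. By an \emph{arc} we mean a connected component of the complement of the zeros of $f$ in $\BP^1(\BR)$.

\begin{theorem}\label{thm:arc}
Let $f$ be a quartic over $\BQ$ with Galois group $S_4$, and let $I$ be an arc containing some $t_1\in\BQ$ with $w(J^{f(t_1)})=-1$. Assume that either
\begin{enumerate}
\item[(a)] $E(\BQ)[2]\neq0$, or
\item[(b)] $E(\BQ)[2]=0$, $\BQ(E[2])\neq\BQ(J[2])$ and $w(E^{f(t_1)})=-1$.
\end{enumerate}
Then there are infinitely many $d\in\BQ^*/\BQ^{*2}$ such that $E^d$ has positive rank and $\{t\in I\cap\BQ: f(t)\in d\,\BQ^{*2}\}$ is dense in $I$.
\end{theorem}

Both theorems use the $2$-converse theorem from the recent preprint \cite[Thm.~1.1]{openai}: if the $2^\infty$-Selmer group of an elliptic curve over $\BQ$ has corank at most $1$, then the rank equals this corank and the Tate--Shafarevich group is finite. We need only the following consequence, which would also follow from the finiteness of Tate--Shafarevich groups.

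\begin{theorem}[{\cite{openai}, see \cite[Cor.~1.3]{cts}}]\label{thm:converse}
Let $A$ be an elliptic curve over $\BQ$ with $A(\BQ)[2]=0$ and $\dim_{\BF_2}\Sel_2(A)=1$. Then $A$ has rank $1$ and $\Sha(A)[2]=0$.
\end{theorem}

The closest earlier work on the arithmetic side is that of Harpaz and Skorobogatov \cite{hs}, made unconditional over $\BQ$ by Colliot-Th\'el\`ene and Skorobogatov \cite{cts}. Following Swinnerton-Dyer and Mazur--Rubin \cite{mr}, they find points on Kummer surfaces $y^2=f_1(x_1)f_2(x_2)$ by twisting until both Jacobians have rank one. Case (b) is a variant of this method, to which we add control of the arc by a second descent (compare \cite{harpaz,morgan}). The method cannot produce fibres with root number $+1$.

In case (a) we do no descent on $E$. Instead we twist by a value of the form $xz(x^2+axz+bz^2)$ attached to $E$, so that the twist has an evident point. We arrange that all primes dividing this value to an odd power are invisible to the Selmer group of $J$. The reduction of such a problem to Gowers norms is an idea of Green and Sawhney \cite{gs}; see also Achenjang and Woo \cite{aw} on prime values of linear forms and a quadratic form, with applications to ranks of twists. Here the condition on the primes is non-abelian. On the other hand we may allow square factors and several prime factors, and this permits a short proof.

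Sections~\ref{sec:weight} and~\ref{sec:twists} contain the analytic argument and do not use Theorem~\ref{thm:converse}. Section~\ref{sec:descent} contains the descent. The last section proves the main theorems, removes the positivity assumption from Theorem~\ref{thm:gvirtz}, and lists the quartic pencils which we do not reach.

Throughout, $\Omega/\BQ$ is a finite Galois extension and $\sigma\in\Gal(\Omega/\BQ)$ satisfies $\sigma^3=1$. We write $\cP=\cP(\Omega,\sigma)$ for the set of unramified primes with Frobenius conjugate to $\sigma$. A \emph{$\cP$-number} is a positive integer with all its prime factors in $\cP$. Whenever we adjoin square roots of rational numbers to $\Omega$, we lift $\sigma$ to an element with cube $1$; this shrinks $\cP$. We write $\BE$ for an average and $e(x)=e^{2\pi ix}$. Implied constants may depend on the fixed curves and fields, but not on the large parameter $X$.

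\section{A Uniform Weight on Products of Three Primes}\label{sec:weight}

Fix a positive multiple $W$ of $6$ with $\Omega\cap\BQ^{\mathrm{ab}}\subset\BQ(\zeta_W)$. Put $\Omega_1=\Omega(\zeta_W)$, so that $\Omega_1\cap\BQ^{\mathrm{ab}}=\BQ(\zeta_W)$. Lift $\sigma$ to $\sigma_1\in\Gal(\Omega_1/\BQ)$, say with $\sigma_1(\zeta_W)=\zeta_W^r$. Then $\tau=\sigma_1^{-2}$ is also a lift of $\sigma$. Set
\[\cL=\log X,\quad M_1=\exp(\cL^{1/40}),\quad M_2=\exp(\cL^{1/20}),\quad Q=\exp(\cL^{1/10}).\]
Let $\cM_i$ be the set of primes in $[M_i,2M_i]$ with Frobenius conjugate to $\sigma_1$. By Chebotarev's theorem, $s_i=\sum_{m\in\cM_i}1/m\asymp1/\log M_i$. Define
\[T_iF(n)=\frac1{s_i}\sum_{m\in\cM_i,\ m\mid n}F(n/m),\qquad
\nu_Z(n)=\prod_{p\le Z,\ p\nmid W}\frac p{p-1}1_{p\nmid n}.\]
Let $\vartheta(n)=\kappa\log n$ if $n$ is a prime with Frobenius conjugate to $\tau$, and $\vartheta(n)=0$ otherwise. The constant $\kappa$ is chosen so that $\vartheta$ has mean value $1/W$. Put
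\[\vartheta^\sharp(n)=\nu_Q(n)1_{n\equiv r^{-2}\bmod W},\qquad \lambda=T_1T_2\vartheta,\qquad\lambda^\sharp=T_1T_2\vartheta^\sharp.\]
The function $\lambda$ is supported on $\cP$-numbers. On $[1,X]$, each $T_i$ multiplies the supremum norm by $O(\cL)$, so $\lambda,\lambda^\sharp\ll\cL^3$ there.

Choose a prime $P\in[100X,200X]$. Functions on $[1,X]$ are extended by zero to $\BZ/P\BZ$, where we take Gowers norms.

\begin{theorem}\label{thm:uniform}
There is an unbounded set of $X$ on which, for every $A>0$,
\[\|(\lambda-\lambda^\sharp)1_{[1,X]}\|_{U^3}\ll_A\cL^{-A}.\]
\end{theorem}

We will often use the fundamental lemma of the sieve \cite[Lem.~6.3]{ik}. It says that in bounded dimension, sifting by the primes up to $Z$ gives the expected main term with relative error $O(e^{-s})$, up to the sum of the remainders for moduli at most $Z^s$. We first treat linear phases.

\begin{lemma}\label{lem:fourier}
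There is an unbounded set of $X$ on which, uniformly in $\xi\in\BR$,
\[\sum_{n\le X}(\lambda-\lambda^\sharp)(n)e(n\xi)\ll XM_2^{-1/4}.\]
\end{lemma}

\begin{proof}
We choose $X$ to avoid exceptional zeros, as in \cite{maier}. Let $\Omega_0\subset\Omega_1$ be the fixed field of $\tau$. Consider the $L$-functions of the primitive ray class characters of $\Omega_0$ with conductor of norm at most $T$. By the Landau--Page theorem (see \cite[\S1]{weiss}), there is $c>0$ such that they have altogether at most one real zero greater than $1-2c/\log T$. If there is a zero $\beta>1-c/\log T$, increase $T$ until $\beta=1-c/\log T$. Hence there are arbitrarily large $T$ with no real zero greater than $1-c/\log T$. For these $T$, define $X$ by $T=\exp(\cL^{1/2})$.

We claim that for $Y\le X$, $q\le M_2$ and all $a$,
\begin{equation}\label{eq:ap}
\sum_{n\le Y,\ n\equiv a\bmod q}(\vartheta-\vartheta^\sharp)(n)\ll X/Q.
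\end{equation}
We may assume $Y\ge X^{1/2}$. We may also assume $(a,q)=1$ and $a\equiv r^{-2}\bmod (q,W)$, as otherwise the sum has at most one non-zero term. Let $q'$ be the least common multiple of $q$ and $W$. The fundamental lemma with level $X^{1/10}$ shows that $\vartheta^\sharp$ contributes
\[\frac{\varphi(W)}{W\varphi(q')}Y+O(X/Q).\]
Each prime counted by $\vartheta$ lies below the same number of degree one primes of $\Omega_0$ with Artin symbol $\tau$ in $\Omega_1/\Omega_0$, and the other unramified primes lie below none. So summing $\vartheta$ amounts to counting primes of $\Omega_0$ with a given symbol in $\Omega_1(\zeta_q)/\Omega_0$. This extension is abelian of degree $[\Omega_1:\Omega_0]\varphi(q')/\varphi(W)$, and its conductor has norm $\ll q^{O(1)}$. By the choice of $X$, the prime ideal theorem for its characters \cite[Thms.~5.13, 5.35]{ik} gives the same main term, with error $O(X\exp(-c'\cL^{1/2}))$. This proves \eqref{eq:ap}.

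Since $M_1=M_2^{o(1)}$, it now suffices to show that for all $Y\le X$ and $\xi\in\BR$,
\[\sum_{m\in\cM_2}\ \sum_{n\le Y/m}(\vartheta-\vartheta^\sharp)(n)e(mn\xi)\ll XM_2^{-1/3}.\]
Choose a reduced fraction $a/q$ with $q\le X/M_2$ and $|\xi-a/q|\le M_2/(qX)$. If $q\le M_2$, then \eqref{eq:ap} and partial summation give the bound $O(M_2^3X/Q)$. If $q>M_2$, discard the terms with $n\le M_2$. Vinogradov's bilinear estimate \cite[Lem.~13.8]{ik} bounds the rest by
\[(X/M_2+X/q+q)^{1/2}X^{1/2}\cL^{O(1)}\ll XM_2^{-1/2}\cL^{O(1)}.\qedhere\]
\end{proof}

For $\Gamma\subset\BZ/P\BZ$, the Bohr set $B(\Gamma,\rho)$ consists of the $n$ with $\|n\xi/P\|_{\BR/\BZ}<\rho$ for all $\xi\in\Gamma$. For $\rho\le1$ it has at least $\rho^{|\Gamma|}P$ elements. An $\BR/\BZ$-valued function is \emph{locally quadratic} if its third differences vanish whenever all eight points lie in its domain.

We use the inverse theorem of Green and Tao \cite{gt} with the bounds that follow from Sanders' work \cite{sanders}, as proved in \cite[App.~A]{leng}. It states that if $|F|\le1$ and $\|F\|_{U^3}\ge\delta_0$, where $0<\delta_0<1/2$, then there is a locally quadratic $\phi$ on a set $n_0+B(\Gamma,\rho)$ such that
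\[\Big|\sum_{n\in n_0+B(\Gamma,\rho)}F(n)e(-\phi(n))\Big|\ge\delta P,\]
where $|\Gamma|$, $\log(1/\rho)$ and $\log(1/\delta)$ are all $\ll(\log(1/\delta_0))^{O(1)}$. As in \cite{leng}, we pass from this to a linear phase. The small prime factor in $\lambda$ lets us do so by the argument of K\'atai \cite{katai}; compare \cite{fh}.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $F=(\lambda-\lambda^\sharp)1_{[1,X]}$. Suppose that $\|F\|_{U^3}\ge\cL^{-A}$ for arbitrarily large $X$ as in Lemma~\ref{lem:fourier}. The inverse theorem gives $\Phi=1_{n_0+B(\Gamma,\rho)}e(\phi)$ with
\begin{equation}\label{eq:corr}
\Big|\sum_nF(n)\overline{\Phi(n)}\Big|\ge\delta P,
\end{equation}
where $k:=|\Gamma|+1$, $\log(1/\rho)$ and $\log(1/\delta)$ are at most $(\log\cL)^{O_A(1)}$. In particular $\rho,\delta\ge M_1^{-o(1)}$.

Write $B_\epsilon=B(\Gamma\cup\{1\},\epsilon)$, where $\epsilon\ge1/P$. Translation by an element of $B_\epsilon$ changes membership in $n_0+B(\Gamma,\rho)$, in any $B_{\epsilon_0}$, or in an interval, for only $O(k\epsilon P)$ residues. This is because multiplication by a non-zero frequency permutes $\BZ/P\BZ$.

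For $h,h'\in B_{\rho/4}$, let $\langle h,h'\rangle$ be the second difference of $\phi$ in the directions $h,h'$. It does not depend on the base point, and it is additive in each variable as long as the arguments stay in $B_{\rho/4}$. Thus for $h,h'\in B_\epsilon$ with $\epsilon\le\rho/4$,
\begin{equation}\label{eq:cocycle}
\Phi(n+h+h')=\Phi(n+h)\Phi(n+h')\overline{\Phi(n)}\,e(\langle h,h'\rangle)
\end{equation}
holds for all but $O(k\epsilon P)$ residues $n$. From now on let $\eta=M_1^{-2}$ and $\epsilon=\eta^2$.

\subsection*{Claim} There are $U,V\subset B_{2\epsilon}$, each of size at least $M_1^{-O(k^2)}P$, such that $e(\langle u,v\rangle)=1+O(\epsilon)$ for all $u\in U$, $v\in V$.

Expanding $T_1$ in \eqref{eq:corr} and applying Cauchy--Schwarz gives
\[\delta^2X^2\ll\cL^{O(1)}\frac X{M_1}\sum_{m,m'\in\cM_1}\Big|\sum_{n\le X/\max(m,m')}\Phi(mn)\overline{\Phi(m'n)}\Big|.\]
The terms $m=m'$ contribute $\cL^{O(1)}X^2/M_1$, which is negligible. So for some $m\neq m'$ the function
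\[\Psi(n)=1_{[1,X/\max(m,m')]}(n)\,\Phi(mn)\overline{\Phi(m'n)}\]
satisfies $|\sum_n\Psi(n)|\ge\eta P$. Put $q=m^2-m'^2$. For $h,h'\in B_\epsilon$, the function $\Psi$ satisfies \eqref{eq:cocycle} with $q\langle h,h'\rangle$ in place of $\langle h,h'\rangle$, apart from $O(kM_1\epsilon P)=o(\eta P)$ values of $n$. Averaging over $h,h'$, we find an $n$ with
\[\big|\BE_{h,h'\in B_\epsilon}\Psi(n+h)\Psi(n+h')e(q\langle h,h'\rangle)\big|\ge\eta/2.\]
Cauchy--Schwarz in $h'$ yields
\[\BE_{h_1,h_2\in B_\epsilon}\big|\BE_{h'\in B_\epsilon}e(q\langle h_1-h_2,h'\rangle)\big|\ge\epsilon/4.\]
Fixing a suitable $h_2$, we obtain $U\subset B_{2\epsilon}$ with $|U|\ge\epsilon|B_\epsilon|/8$ such that
\[\big|\BE_{h'\in B_\epsilon}e(q\langle u,h'\rangle)\big|\ge\epsilon/8\qquad(u\in U).\]
Let $\epsilon'=\epsilon^{k+3}$ and $h\in B_{\epsilon'}$. Replacing $h'$ by $h'+h$ multiplies this average by $e(q\langle u,h\rangle)$, but changes it by only $O(k\epsilon'P/|B_\epsilon|)=O(k\epsilon^3)$. Hence $e(\langle u,qh\rangle)=1+O(k\epsilon^2)$. As $0<|q|\le4M_1^2$, the set $V=\{qh:h\in B_{\epsilon'}\}$ lies in $B_\epsilon$ and has $|B_{\epsilon'}|$ elements. This proves the claim.

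Now replace $n$ by $n+u+v$ in \eqref{eq:corr}, average over $U\times V$ and use \eqref{eq:cocycle}:
\[\delta P\le\sum_n\big|\BE_{u,v}F(n+u+v)\overline{\Phi(n+u)\Phi(n+v)}\big|+O(\cL^3k\epsilon P).\]
By Parseval's identity and Lemma~\ref{lem:fourier}, each average is
\[\ll XM_2^{-1/4}(|U||V|)^{-1/2}\ll M_1^{O(k^2)}M_2^{-1/4}\ll M_2^{-1/5}.\]
This contradicts $\delta\ge M_1^{-o(1)}$.
\end{proof}

\section{Twists of Positive Rank with Restricted Prime Factors}\label{sec:twists}

\begin{theorem}\label{thm:twists}
Let $E$ be an elliptic curve over $\BQ$ with a rational point of order $2$, and let $\cP=\cP(\Omega,\sigma)$ with $\sigma^3=1$. Then there is a $\cP$-number $n$ such that $E^n$ has positive rank.
\end{theorem}

\subsection{Reduction to a Quadratic Field}
Rational cyclic isogenies from $E$ have bounded degree. So a chain of rational $2$-isogenies without backtracking must end, and it ends at a curve with exactly one rational point of order $2$. Ranks of twists are invariant under isogeny. We may therefore assume that
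\[E:y^2=x(x^2+ax+b),\qquad a,b\in\BZ,\]
and that a root $\omega$ of $\omega^2-a\omega+b$ generates a quadratic field $K$. Adjoin $K$ to $\Omega$, so that $\sigma\in\Gal(\Omega/K)$. Let $\Omega_K$ be the maximal abelian subextension of $\Omega/K$.

Choose $W$ as in Section~\ref{sec:weight}, divisible also by $b(a^2-4b)$ and by the finite part of the conductor of $\Omega_K/K$. Then replace $(a,b,\omega)$ by $(W^2a,W^4b,W^2\omega)$, which does not change $E$. The order $\cO=\BZ[\omega]$ contains $W^3\cO_K$.

Write $\alpha\in K$ as $x(\alpha)+z(\alpha)\omega$, so that its norm is $N\alpha=x^2+axz+bz^2$. We call $\alpha\in\cO$ \emph{primitive} if its two coordinates are coprime. For $p\nmid W$, the ring $\cO/p\cO$ is reduced. The pairings $x(\alpha\alpha')$ and $z(\alpha\alpha')$ on it are perfect, since they have determinants $-b$ and $-1$.

If $xz\ne0$, a point of $E$ with abscissa $x/z$ gives a rational point on the twist by
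\begin{equation}\label{eq:twist}
x(\alpha)\,z(\alpha)\,N\alpha.
\end{equation}
We will take $\alpha=\beta^2\gamma$. The choice of $\gamma$ takes care of the norm, and we then vary $\beta$ to deal with the two coordinates.

\begin{lemma}\label{lem:seeds}
There are finitely many compact rectangles $D$ with sides parallel to the axes in the quadrant $x,z>0$ of $K\otimes\BR$ with the following property. For every large $Y$, one of the sets
\[\cB=\{\gamma\in YD\cap\cO:\gamma\equiv1+\omega\bmod W\cO\}\]
contains $\gg Y^2/\log Y$ primitive elements whose norm is a square times a $\cP$-number.
\end{lemma}

\begin{proof}
Choose a totally positive $\gamma_1\equiv1+\omega\bmod W^4\cO_K$. Since $W\mid\omega$, the ideal $(\gamma_1)$ has trivial Artin symbol in $\Omega_K/K$. Fix degree one primes $\fp_1,\fp_2$ of $K$ with Frobenius $\sigma$ in $\Omega/K$, above distinct primes $p_1,p_2\in\cP$ not dividing $W$.

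The ray class of $(\gamma_1)(\fp_1\fp_2)^{-1}$ modulo $W^4\infty$ acts on $\Omega_K$ as $\sigma^{-2}=\sigma$, and the ray class field meets $\Omega$ in $\Omega_K$. By Chebotarev's theorem, this class contains a positive density of degree one primes $\fp_3$ with Frobenius $\sigma$ in $\Omega/K$. We get $\gg Y^2/\log Y$ ideals $\fp_1\fp_2\fp_3=(\gamma')$ whose norm is a squarefree $\cP$-number in $[Y^2,2Y^2]$. Here $\gamma'$ is totally positive and $\gamma'\equiv1+\omega\bmod W\cO$.

After multiplying $\gamma'$ by a totally positive unit congruent to $1$ modulo $W^4$, we may assume that $\gamma'/Y$ lies in a fixed compact subset of the identity component of $(K\otimes\BR)^*$. This component consists of squares and meets the quadrant. So for each of its points $y$, the $\beta$ with $\beta^2y$ in the quadrant form a non-empty open cone. The cone contains a primitive $\beta\equiv1\bmod Wp_1p_2\cO$.

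By compactness, there are finitely many pairs $(\beta,D)$ such that each $\gamma'$ satisfies $\beta^2\gamma'\in YD$ for one of them. Take the pair that occurs most often. For large $Y$, the elements $\beta$ and $\gamma'$ are primitive with coprime norms. Hence $\beta^2\gamma'$ is non-zero modulo every $p\nmid W$. It is congruent to $1+\omega$ modulo $W$, so it is primitive.
\end{proof}

\subsection{A Second Moment}
Take $X$ as in Theorem~\ref{thm:uniform}, and put
\[Z=\cL^4,\qquad H=Z^C,\qquad Y=X/H^3,\]
where $C\ge4$ is a large absolute constant. Let $\cB$ be given by Lemma~\ref{lem:seeds}. For integers $j\in[H,2H]$, set $\beta_j=1+Wj+W\omega$ and define linear forms
\[\psi_{j,1}(\gamma)=x(\beta_j^2\gamma),\qquad\psi_{j,2}(\gamma)=z(\beta_j^2\gamma).\]
Their coefficients are $O(H^2)$, and they are non-zero modulo every $p\nmid W$. For $\gamma\in\cB$ we have $\beta_j^2\gamma=(1+Wj)^2(\gamma+O(Y/H))$. So their values on $\cB$ lie in $[1,X]$, and they are congruent to $1$ modulo $W$.

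Since $x(\alpha)=z(-\bar\omega\alpha)$, two of these forms are proportional exactly when the corresponding elements $-\bar\omega\beta_j^2$ or $\beta_j^2$ agree in $K^*/\BQ^*$. The $\beta_j$ are distinct in this group, and squaring has a kernel of order $2$. Hence for all but $O(H)$ pairs $(j,j')$, the four forms $\psi_{j,i},\psi_{j',i}$ are pairwise non-proportional.

\begin{lemma}\label{lem:correlation}
Let $\psi_1,\dots,\psi_4$ be pairwise non-proportional forms among the $\psi_{j,i}$. There is a number $\mathfrak S$ such that for every choice of $F_1,\dots,F_4\in\{\lambda,\nu_Z\}$,
\[\BE_{\gamma\in\cB}\prod_{i=1}^4F_i(\psi_i(\gamma))=\mathfrak S+O(\cL/Z).\]
\end{lemma}

\begin{proof}
The determinants of pairs of the forms are non-zero and $O(H^4)$, so the forms remain pairwise independent modulo $P$. The generalised von Neumann inequality (see \cite[\S2]{gw}) bounds the average of $\prod G_i(\psi_i(\gamma))$ over $(\BZ/P\BZ)^2$ by the $U^3$-norm of any one $G_i$ times the supremum norms of the others.

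The set $\cB$ is a product of two arithmetic progressions, so the Fourier coefficients of $1_\cB$ have $\ell^1$-norm $O(\cL^2)$. A character of $(\BZ/P\BZ)^2$ can be absorbed into $G_1$ and $G_2$ without changing their norms. As $|\cB|\ge P^2\cL^{-O(1)}$, Theorem~\ref{thm:uniform} allows us to replace each $\lambda$ by $\lambda^\sharp$ with error $O(1/Z)$.

For $n\equiv1\bmod W$ we have
\[\lambda^\sharp(n)=\frac1{s_1s_2}\sum_{m_1\in\cM_1,\ m_2\in\cM_2}\ \prod_{p\le Q,\ p\nmid W}\frac p{p-1}1_{v_p(n)=v_p(m_1m_2)}.\]
Expand each $\lambda^\sharp$ in this way, and fix the resulting tuple of at most eight primes $m$. The summand is then a product of local functions of $\gamma$. Fix $\gamma$ modulo the squares of the primes in the tuple, and apply the fundamental lemma with level $X^{1/10}$ to the other primes. This shows that the average over $\cB$ is the product of the local means, up to $O(\exp(-\cL^{1/2}))$. This error is negligible even after summing over all tuples. The local means are as follows.
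\begin{enumerate}
\item The primes $p\le Z$ contribute a factor $\mathfrak S\ll(\log Z)^4$, which depends neither on the $F_i$ nor on the tuple.
\item A prime $p>Z$ outside the tuple contributes $1+O(p^{-2})$ if it divides no determinant. The $O(1)$ remaining ones contribute $1+O(1/p)$. The product is $1+O(1/Z)$.
\item A prime $m$ in the tuple exceeds all determinants. It contributes $m^{-1}(1+O(1/m))$ if it occurs once, and $O(m^{-2})$ otherwise.
\end{enumerate}
Tuples with a repeated prime thus contribute $\cL^{O(1)}/M_1$. Summing over the others cancels the factors $1/s_1s_2$, up to an error of the same size. The total is $\mathfrak S+O(\cL/Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twists}]
Put
\[R(\gamma)=\BE_j\,\lambda(\psi_{j,1}(\gamma))\lambda(\psi_{j,2}(\gamma)),\]
and define $R'(\gamma)$ in the same way with $\nu_Z$ in place of $\lambda$. Expand $(R-R')^2$ as an average over pairs $(j,j')$. The main terms in Lemma~\ref{lem:correlation} cancel, and we bound the $O(H)$ exceptional pairs trivially. This gives
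\[\BE_{\gamma\in\cB}(R(\gamma)-R'(\gamma))^2\ll\cL/Z+\cL^{12}/H\ll\cL^{-3}.\]

Let $\gamma$ be primitive and $p\nmid W$. As a quadratic polynomial in $1+Wj$, the value $\psi_{j,1}(\gamma)$ has leading coefficients $x(\gamma)$ and $2Wx(\omega\gamma)$. These are not both divisible by $p$, and the same holds for $\psi_{j,2}$. So $p$ divides $\psi_{j,1}(\gamma)\psi_{j,2}(\gamma)$ for at most $4<p$ classes of $j$ modulo $p$. For $C$ large, the fundamental lemma gives $R'(\gamma)\gg(\log Z)^{-4}$, uniformly in $\gamma$.

It follows that the number of primitive $\gamma\in\cB$ with $R(\gamma)=0$ is
\[\ll Y^2\cL^{-3}(\log\cL)^8=o(Y^2/\cL).\]
Hence for $\gg Y^2/\cL$ of the elements $\gamma$ in Lemma~\ref{lem:seeds}, there is a $j$ such that both coordinates of $\alpha=\beta_j^2\gamma$ are $\cP$-numbers. Then \eqref{eq:twist} is a square times a $\cP$-number.

By Northcott's theorem, only finitely many rational numbers are abscissas of torsion points in $E(\overline\BQ)$. For given $j$, each of them equals $x(\alpha)/z(\alpha)$ for at most two primitive $\gamma$. After discarding $O(H)$ elements $\gamma$, our point therefore has infinite order.
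\end{proof}

\section{Soluble Twists of a Quartic}\label{sec:descent}

In this section $f$ is a quartic with Galois group $S_4$. After multiplying by a square, we assume $f\in\BZ[t]$. Let $f_0$ be its leading coefficient and $\Delta$ its discriminant. Let $L=\BQ(\theta)$ with $f(\theta)=0$, and let $\tilde L$ be the splitting field. The field $\BQ(J[2])\subset\tilde L$ has Galois group $S_3$.

\begin{theorem}\label{thm:soluble}
Let $I$ be an arc containing some $t_1\in\BQ$ with $w(J^{f(t_1)})=-1$, and let $S_0$ be a finite set of places. Then there exist $d\in\BQ^*$ and a pair $(\Omega,\sigma)$, with $\Omega$ of $2$-power degree over $\BQ(J[2])$, such that for every $\cP(\Omega,\sigma)$-number $n$:
\begin{enumerate}
\item $dn/f(t_1)$ is a square in $\BQ_v$ for all $v\in S_0$;
\item the set $\{t\in I\cap\BQ:f(t)\in dn\,\BQ^{*2}\}$ is dense in $I$.
\end{enumerate}
\end{theorem}

\subsection{First Descent}
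Let $A$ be an elliptic curve over $\BQ$ with $A(\BQ)[2]=0$. We view the $2$-Selmer groups of all its quadratic twists inside $H^1(\BQ,A[2])$. The next two lemmas adapt arguments of Mazur and Rubin \cite{mr}.

\begin{lemma}\label{lem:mr}
Let $S$ be a finite set of places containing $2$, $\infty$ and the bad primes of $A$. Let $n$ be squarefree, prime to $S$, and a square in $\BQ_v$ for all $v\in S$.
\begin{enumerate}
\item If Frobenius at every $p\mid n$ has order $3$ on $A[2]$, then $\Sel_2(A^n)=\Sel_2(A)$.
\item Suppose that $n=p$ is prime and that the localisation map $\Sel_2(A)\to H^1_{\mathrm{ur}}(\BQ_p,A[2])$ is surjective. Then $\Sel_2(A^p)$ is its kernel.
\end{enumerate}
\end{lemma}

\begin{proof}
The local conditions for $A$ and $A^n$ agree at all places not dividing $n$. In (1), we have $H^1(\BQ_p,A[2])=0$ for $p\mid n$. In (2), reciprocity shows that a class in $\Sel_2(A^p)$ is orthogonal at $p$ to $H^1_{\mathrm{ur}}$, and hence unramified. The local condition for the ramified twist meets $H^1_{\mathrm{ur}}$ trivially \cite[Lem.~2.11]{mr}, so the class vanishes at $p$. Thus $\Sel_2(A^p)$ lies in the kernel, and the reverse inclusion is clear.
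\end{proof}

\begin{lemma}\label{lem:reduce}
Suppose that $w(A)=-1$ and $\BQ(A[2])\not\subset\Omega$. Then there is a $\cP(\Omega,\sigma)$-number $n$ with $\dim\Sel_2(A^n)=1$. If $\BQ(A[2])$ has Galois group $S_3$, we can arrange that $\Sel_2(A^n)$ contains a prescribed non-zero class of $\Sel_2(A)$.
\end{lemma}

\begin{proof}
By the $2$-parity theorem \cite{monsky} and the Cassels--Tate pairing, $\dim\Sel_2(A)$ is odd. Suppose it is at least $3$. By induction, it is enough to lower it by $2$ with a twist by a prime in $\cP$.

Take $S$ as in Lemma~\ref{lem:mr}, and adjoin $\sqrt{-1}$ and the square roots of the primes in $S$ to $\Omega$. By quadratic reciprocity, the primes in $\cP$ are now squares at all places in $S$. Moreover $\Omega$ contains the square root of the discriminant of $A$, so $\Omega'=\Omega(A[2])$ is cyclic of degree $3$ over $\Omega$. The group $\Gal(\Omega'/\Omega)$ has odd order and no non-zero fixed point on $A[2]$. Hence $H^1(\Gal(\Omega'/\BQ),A[2])=0$.

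Let $\BF$ be the endomorphism field of the simple Galois module $A[2]$. It is $\BF_2$ in the $S_3$ case and $\BF_4$ otherwise. Let $\Sigma$ be the $\BF$-span of $\Sel_2(A)$. Evaluation of cocycles gives a map
\[\Gal(\overline\BQ/\Omega')\to\Hom_\BF(\Sigma,A[2]).\]
It is surjective, because its image is a Galois submodule on which no non-zero element of $\Sigma$ vanishes.

Choose an $\BF$-linear map $\psi:\Sigma\to A[2]$ with $\psi(\Sel_2(A))=A[2]$. This is possible, since two $\BF_2$-independent classes either are $\BF$-independent or span an $\BF_4$-line. If $\BF=\BF_2$, we also require that $\psi$ kills the prescribed class.

Lift $\sigma$ to an element of $\Gal(\overline\BQ/\BQ)$ acting trivially on $A[2]$. By the surjectivity above, we can modify the lift so that evaluation at it equals $\psi$. Chebotarev's theorem gives $p\in\cP$ which splits in $\BQ(A[2])$ and at which localisation is $\psi$. Now apply Lemma~\ref{lem:mr}(2).
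\end{proof}

\subsection{Second Descent}
The roots of $f$ form a torsor under $J[2]$, with a non-zero class $[f]\in H^1(\BQ,J[2])$. The genus one curve $C^d:ds^2=f(t)$ is the $2$-covering of $J^d$ with class $[f]$. We call $d$ \emph{minimal} if $\Sel_2(J^d)=\{0,[f]\}$. In that case Theorem~\ref{thm:converse} shows that $\Sha(J^d)[2^\infty]=0$ and that $C^d(\BQ)$ is infinite.

The closure of $C^d(\BQ)$ is then a union of components of $C^d(\BR)$. So if $C^d$ has one rational point above an arc, then its rational points lie above a dense subset of that arc. When $f$ has four real roots there are two arcs of each sign, and we have to decide which one is reached.

For $\xi\in L^*$, let $D_\xi\subset\BP(L)=\BP^3$ be the curve of those $\eta$ for which $\xi\eta^2$ has the form $u-v\theta$. Over $\overline\BQ$ its equations are
\begin{equation}\label{eq:quadrics}
\sum_{i=1}^4\frac{\xi_i\eta_i^2}{f'(\theta_i)}=\sum_{i=1}^4\frac{\theta_i\xi_i\eta_i^2}{f'(\theta_i)}=0.
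\end{equation}
Taking norms, we see that $t=u/v$ defines a map $D_\xi\to C^d$ with $d=f_0N\xi$. This is the classical $2$-covering of $C^d$, and $D_\xi$ is a torsor under $J^d$ of order dividing $4$ \cite{mss}.

Let $d$ be minimal, and let $t_0\in\BQ$ satisfy $f(t_0)\in d\,\BQ^{*2}$. Let $S$ be a finite set of places containing $2$ and $\infty$, outside which $t_0$ is integral and $f_0$, $\Delta$, $f(t_0)$ are units. Let $L_S$ be the maximal abelian extension of $L$ of exponent $2$ which is unramified outside $S$.

For $t_\infty\in\BR$ with $f(t_\infty)/f(t_0)>0$, the elements $t_\infty-\theta$ and $t_0-\theta$ differ in sign at an even number of real places of $L$. Let $\iota(t_\infty)\in\Gal(L_S/L)$ be the product of the complex conjugations at these places.

\begin{lemma}\label{lem:second}
Let $n$ be a product of distinct primes outside $S$ whose Frobenius elements are $3$-cycles on the roots of $f$. Let $\mathfrak n$ be the product of the degree one primes of $L$ above them. Suppose that $\mathfrak n$ has Artin symbol $\iota(t_\infty)$ in $L_S/L$. Then $n$ is a square at all places in $S$, the number $dn$ is minimal, and $C^{dn}$ has a rational point above the arc containing $t_\infty$.
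\end{lemma}

\begin{proof}
By class field theory, $\Gal(L_S/L)$ is the quotient of the id\`eles of $L$ by $L^*$, the squares, and the local units outside $S$. The hypothesis therefore yields $\mu\in L^*$ with three properties. It is a square at the finite places above $S$. At the real places, it has the signs of $(t_\infty-\theta)/(t_0-\theta)$. Elsewhere, it has odd valuation exactly at the primes dividing $\mathfrak n$.

Thus $N\mu\in n\,\BQ^{*2}$, and $n$ is a square at all places in $S$. By Lemma~\ref{lem:mr}(1), $dn$ is minimal. Put $\xi=(t_0-\theta)\mu$, so that $D_\xi$ covers $C^{dn}$. We check that $D_\xi$ is everywhere locally soluble.
\begin{enumerate}
\item At a finite place in $S$, the element $\xi$ is a square times $t_0-\theta$. At $\infty$, it is a square times $t_\infty-\theta$.
\item At $p\notin S$ with $p\nmid n$, it is a square times a unit. By \eqref{eq:quadrics}, $D_\xi$ has good reduction and hence a $\BQ_p$-point.
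\item At $p\mid n$ we have $L_p:=L\otimes\BQ_p=\BQ_p\times L'$, with $L'$ unramified of degree $3$. Since $L'^*=\BQ_p^*L'^{*2}$, every element of $L_p^*$ of square norm lies in $\BQ_p^*L_p^{*2}$. As $f$ has a simple root in $\BQ_p$, there is $t\in\BQ_p$ with $f(t)\in dn\,\BQ_p^{*2}$. Then $\xi/(t-\theta)$ has square norm, which gives a point.
\end{enumerate}
Since $\Sha(J^{dn})[4]=0$ and $J^{dn}$ has rank $1$, the set $D_\xi(\BQ)$ is infinite. So $C^{dn}$ has a rational point with $t-\theta\in\xi\,\BQ^*L^{*2}$. The signs of $t-\theta$ at the real places, taken up to a common sign, determine the arc containing $t$. They agree with those of $t_\infty-\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:soluble}]
The curve $C^{f(t_1)}$ has a rational point, so $[f]\in\Sel_2(J^{f(t_1)})$. Apply Lemma~\ref{lem:reduce} to this class, with $\sigma=1$ and the field generated by $\sqrt{-1}$ and the square roots of the primes in $S_0$. We obtain a minimal $d_0$ such that $d_0/f(t_1)$ is positive and is a square at all places in $S_0$.

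Choose $t_0$ and $S\supset S_0$ for $d_0$ as above. The extension $\tilde L/L$ has group $S_3$, so $\tilde L\cap L_S=L(\sqrt\Delta)$. Being a product of an even number of complex conjugations, $\iota(t_1)$ fixes $\sqrt\Delta$. By Chebotarev's theorem there is a degree one prime of $L$, above some $p\notin S$, whose Frobenius is a $3$-cycle on $\tilde L$ and equals $\iota(t_1)$ on $L_S$. By Lemma~\ref{lem:second}, the number $d=d_0p$ is minimal, $d/f(t_1)$ is a square at $S_0$, and $C^d$ has a rational point above $I$.

Now choose $t_0\in I$ and $S\supset S_0$ afresh for $d$. Let $\Omega$ be the Galois closure of $L_S$ over $\BQ$. It is generated over $\tilde L$ by square roots. Let $\sigma\in\Gal(\Omega/\BQ)$ have order $3$; it acts as a $3$-cycle on the roots of $f$. The primes in $S$ ramify in $\Omega$, so they are not in $\cP$. For $p\in\cP$, the degree one prime of $L$ above $p$ has Frobenius of order $3$ in $\Omega/L$, and so has trivial symbol in $L_S/L$. Hence Lemma~\ref{lem:second} applies, with $t_\infty=t_0$, to the squarefree part of every $\cP$-number.
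\end{proof}

\section{Proof of Mazur's Conjecture for Generic Quartics}\label{sec:proof}

We recall some facts about root numbers \cite{rohrlich}. By Hilbert reciprocity,
\begin{equation}\label{eq:root}
w(A^d)=\prod_v w_v(A^d)\,(d,-1)_v.
\end{equation}
The factor at $v$ depends only on the class of $d$ in $\BQ_v^*/\BQ_v^{*2}$. It equals $1$ at odd primes where $A$ has good reduction. At an odd prime of multiplicative reduction, it takes opposite values on square and non-square units.

\begin{proof}[Proof of Theorem~\ref{thm:arc}]
Let $S_0$ consist of $2$, $\infty$ and the bad primes of $E^{f(t_1)}$. Take $d,\Omega,\sigma$ from Theorem~\ref{thm:soluble}. Let $q\in\cP(\Omega,\sigma)$ be any prime with $v_q(d)=0$, and let $\cP'=\cP(\Omega(\sqrt q),\sigma)$. This is a subset of $\cP(\Omega,\sigma)$ which does not contain $q$.

It suffices to find a $\cP'$-number $n$ such that $E^{dqn}$ has positive rank. Indeed, the class of $dqn$ then has both required properties. It has odd valuation at $q$, so varying $q$ gives infinitely many classes.

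In case (a), apply Theorem~\ref{thm:twists} to $E^{dq}$.

In case (b), we have $w(E^{dq})=w(E^{f(t_1)})=-1$ by \eqref{eq:root}. Suppose that $\BQ(E[2])\subset\Omega(\sqrt q)$. The normal $2$-subgroup $\Gal(\Omega(\sqrt q)/\BQ(J[2]))$ then acts trivially on the simple module $E[2]$. This forces $\BQ(E[2])=\BQ(J[2])$, which is excluded. So Lemma~\ref{lem:reduce} applies to $E^{dq}$, and Theorem~\ref{thm:converse} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p$ be odd with $v_p(\Delta)=1$. The curve $J$ has an integral Weierstrass model of discriminant $16\Delta$, so it has multiplicative reduction at $p$.

Modulo $p$, the binary quartic form attached to $f$ equals $l^2h$, where $l$ is linear and $h$ is a separable quadratic form prime to $l$. If $h$ has a zero in $\BP^1(\BF_p)$, the form has a simple zero over $\BQ_p$, and $f$ represents every square class of $\BQ_p$. Otherwise $h$ takes square and non-square values at $(p+1)/2\ge2$ points of $\BP^1(\BF_p)$ each. In both cases $f$ represents both unit square classes of $\BQ_p$.

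By weak approximation, every arc contains two rational numbers at which $f$ takes these two classes at $p$, and equal classes at $2$ and the other bad primes of $J$. By \eqref{eq:root}, one of them satisfies $w(J^{f(t)})=-1$. So Theorem~\ref{thm:arc}(a) applies to every arc. A curve with $j$-invariant $1728$ has the form $y^2=x^3+ax$ and so has a point of order $2$.

Finally, the quartics with Galois group $S_4$ have density $1$ by Hilbert's irreducibility theorem. The condition $v_p(\Delta)=1$ depends on $f$ modulo $p^2$ and has density $1/p+O(p^{-2})$. These conditions are independent at any finite set of primes, and $\sum1/p$ diverges. Hence almost all quartics satisfy one of them.
\end{proof}

\begin{corollary}
Let $f$ be generic, with $v_p(\Delta)=1$ for the odd prime $p$. Let $E$ be any elliptic curve over $\BQ$ with good reduction at $p$ and multiplicative reduction at some prime $q\ge11$ not dividing $\Delta$. Then $\cR(E,f)$ is dense in $\BR$.
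\end{corollary}

\begin{proof}
We may assume $E(\BQ)[2]=0$. The prime $p$ ramifies in $\BQ(J[2])$ but not in $\BQ(E[2])$. Since $q+1-2\sqrt q>4$, Hasse's bound shows that $f$ represents both unit square classes of $\BQ_q$. By \eqref{eq:root} and weak approximation, on every arc we can prescribe $w(J^{f(t)})$ by a condition at $p$, and independently $w(E^{f(t)})$ by a condition at $q$. Now apply Theorem~\ref{thm:arc}(b).
\end{proof}

\subsection{Trinomials}
Not all quartics in Theorem~\ref{thm:gvirtz} are generic. For these, the rational curve of \cite[\S4.1]{gvirtz} together with an isogeny removes the positivity assumption, without any use of Theorem~\ref{thm:converse}.

\begin{theorem}
If $j(E)=1728$ and $f=t^4+ct+d$ with $c\ne0$, then $\cR(E,f)$ is dense in $\BR$.
\end{theorem}

\begin{proof}
Write $E:y^2=x^3+ax$. For $u\in\BQ^*$ put $t=(au^4-d)/c$. Then $f(t)=t^4+au^4$, and $(x,y)=(t^2/u^2,t/u^3)$ satisfies \eqref{eq:surface}. As $x$ is a non-constant function of $u$, Northcott's theorem shows that this point has infinite order for all but finitely many $u$. So $\cR(E,f)$ is dense in the half-line $a(ct+d)>0$. The isogenous curve $y^2=x^3-4ax$ gives the opposite half-line.
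\end{proof}

\subsection{Further Remarks}
In all the cases above, the rational points of the surface \eqref{eq:surface} are Zariski dense. If $\cR(E,f)$ is dense in $\BR$ and $E(\BR)$ is connected, they are also dense in its real locus.

\begin{remark}\label{rem:example}
Let $E:y^2=x^3-x$ and $f=(t^2+t+1)^2+8(t^2+2)$. Then $f$ has no real root, $\Delta=2^{10}\cdot13\cdot103$, and the resolvent cubic $x^3+11x^2-64x-676$ is irreducible modulo $3$. So $f$ is generic, and $\cR(E,f)$ is dense in $\BR$. On the other hand, for coprime $u,v$ the integer $v^4f(u/v)$ is positive and congruent to $1$ modulo $8$. By \eqref{eq:root}, every fibre has root number $w(E)=+1$.
\end{remark}

\begin{remark}
One expects $\cR(E,f)$ to be dense for every $E$ and every separable quartic $f$, and we have not proved this. Theorem~\ref{thm:arc} leaves out quartics with smaller Galois group, and arcs on which $w(J^{f(t)})$ is always $+1$. These concern a set of quartics of density zero. For curves without rational $2$-torsion, it also leaves out the case $\BQ(E[2])=\BQ(J[2])$ and arcs on which $w(E^{f(t)})$ is always $+1$. Both of the latter restrictions would disappear if Theorem~\ref{thm:twists} were known for all $E$. The form \eqref{eq:twist} then has an irreducible cubic factor, to which the argument of Section~\ref{sec:twists} does not apply.
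\end{remark}

\end{document}
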